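\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LIN}{\mathrm{OPT}^{\mathrm{lin}}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\SPP}{\mathrm{SPP}}
\newcommand{\TPT}{\mathrm{TPT}}
\newcommand{\ISPP}{\mathrm{ISPP}}
\newcommand{\ISPA}{\mathrm{ISPA}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\Prem}{\mathrm{Prem}}
\newcommand{\hp}{\hat\pi}
\newcommand{\cF}{\mathcal{F}}

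\title{Optimal Auctions vs.\ Insured Pricing:\\ Risk-Averse Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal auctions for risk-averse agents have been characterized, through optimal control, for one item and symmetric agents \citep{Mat83,MR84}. We determine the optimal revenue up to a constant factor for any number of agents and items. Values are independent with arbitrary distributions, valuations are additive up to downward-closed constraints, and utility functions are prudent, which includes all those with non-increasing absolute risk aversion. The optimal revenue is of the order of the risk-neutral optimal revenue plus the expected maximum-weight matching of the agents' risk premia. Simple dominant-strategy mechanisms attain a constant fraction of it. The new one posts prices, tosses a coin, and sells insurance against the coin. For one item and regular values, an anonymous price or a prior-free insured second-price auction suffices. If the seller may never pay an agent, then for one item and regular values a hidden reserve gives a constant approximation for every concave utility function. The first-price auction does not, even under constant absolute risk aversion.
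\end{abstract}

\section{Introduction}

A seller who faces risk-averse agents has an instrument that is useless in the model of \citet{Mye81}: she can create risk and charge for removing it. \citet{Mat83} and \citet{MR84} showed that the optimal auction does this. It exposes low bidders to risk and insures high bidders, in part through transfers to losers. Their auction is the solution of a control problem for one item and symmetric agents. It does not tell us how large the gain from risk aversion is, or what to do in other environments.

The literature on simple versus optimal mechanisms has mostly treated a stylized case. For \emph{capacitated} utility, $u(w)=\min\{w,C\}$, \citet{FHH13} gave constant approximations for one item and regular values. \citet{FHL19} asked whether the approximate optimality of anonymous pricing survives non-linear utility. For capacitated agents with regular values in $[0,h]$ they proved a bound of $e\,(2+\ln(h/C))$, and showed that the logarithm is necessary. So pricing alone is not enough, and the general question is:
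\begin{quote}
\textsl{How much revenue does risk aversion add, and which simple mechanisms collect it?}
\end{quote}

The answer depends on one statistic. The \emph{risk premium} $\pi(y)$ is the amount an agent would give up, in expectation, to avoid a fair coin toss between $y$ and $0$. It vanishes for linear utility. It is of order $\min\{ay^2,y\}$ under constant absolute risk aversion (CARA) with coefficient $a$, and proportional to $y$ under constant relative risk aversion.

\paragraph{Main Results.}
We allow $n$ agents and $m$ items, with independent values $v_{ij}$ from arbitrary distributions. Each agent is additive up to a downward-closed constraint, so additive, unit-demand and matroid valuations are covered. Each agent has her own known utility function, which is \emph{prudent}: marginal utility is convex \citep{Kim90}. The benchmark $\OPT$ is the revenue of the best Bayesian incentive compatible mechanism, which may use arbitrary lotteries, fines and subsidies. Writing $\LIN$ for the optimal revenue from risk-neutral agents with the same values, we prove
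\[
\OPT=\Theta\Big(\LIN+\E\Big[\max_{\text{matchings }M}\ \sum_{(i,j)\in M}\pi_i(v_{ij})\Big]\Big)
\]
with absolute constants. The best of three sequential mechanisms is a $225$-approximation (Theorem~\ref{thm:main} and Corollary~\ref{cor:char}). All three are dominant-strategy incentive compatible and ex post individually rational. To our knowledge, no constant approximation by simple mechanisms was known for this class of utilities and distributions, even with one agent and one item.

Two of the three mechanisms are familiar from the risk-neutral theory. The third comes from a prior-free way to \emph{insure} any menu of prices, which extracts a constant fraction of the risk premium of the agent's surplus (Lemma~\ref{lem:insure}). The main technical step is the converse. No mechanism obtains more from a single agent than the monopoly revenue plus a constant times her expected risk premium (Theorem~\ref{thm:single}). This bound holds with arbitrary subsidies. We can therefore treat all items but one as cash, which is what makes the multi-item problem tractable.

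\emph{A single item:} With regular values, the better of an anonymous price and the insured second-price auction is a constant approximation. Anonymous pricing alone is approximately optimal exactly when the expected largest risk premium is at most a constant times its revenue. With identically distributed regular values, the insured second-price auction is a prior-independent approximation (Section~\ref{sec:one}).

\emph{No subsidies:} Insurance pays agents who lose. In the model of \citet{FHL19}, payments are non-negative. For that model, with one item and regular values, we give a constant approximation for \emph{every} concave utility function, prudent or not (Theorem~\ref{thm:hidden}). The highest bidder makes an offer against a hidden reserve. \citet{FHH13} conjectured that the first-price auction remains approximately optimal well beyond capacitated utility. Example~\ref{ex:fpa} shows that this fails for CARA.

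Table~\ref{tab} lists the bounds. We have not optimized the constants.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|p{4.4cm}|c|}
\hline
items & payments & utility & values & best of & ratio\\
\hline
$m$ & any & prudent & arbitrary & two-part tariff, posted prices, insured posted prices & $225$\\
\hline
$1$ & any & prudent & regular & anonymous price, insured second-price auction & $205$\\
\hline
$1$ & any & prudent & i.i.d.\ regular & insured second-price auction & $212$\\
\hline
$1$ & $\ge0$ & concave & regular & hidden-reserve auction & $76$\\
\hline
\end{tabular}
\caption{Approximation bounds for risk-averse agents.}\label{tab}
\end{table}

\paragraph{Related Work.}
The closest results are those of \citet{FHH13} and \citet{FHL19}, and of the latter's successor \citep{FHL26}. The successor shows that per-unit pricing loses at most a factor $e$ on a single risk-averse agent, under an assumption on the value distribution. It allows risk attitudes to be private, which our approximation bounds do not. No bound of that kind holds for all regular distributions (Example~\ref{ex:fpa}).

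The idea of profiting from insurance is due to \citet{Mat83} and \citet{MR84}. \citet{DP12} use insurance to preserve the risk-neutral revenue, rather than to exceed it. \citet{LT17} show that hiding the reserve can raise revenue from risk-averse bidders. \citet{BCK12} give algorithms for auctions with risk-averse sellers and buyers. \citet{CGMP18} and \citet{GMSZ22} study risk aversion outside expected utility.

For risk-neutral agents with regular values, anonymous pricing is an $e$-approximation \citep{AHNPY18}, and the tight ratio is about $2.62$ \citep{JLQTX19}. Constant approximations for many items were developed by \citet{CHMS10}, \citet{HN17}, \citet{BILW14}, \citet{Yao15}, \citet{CDW16}, \citet{CM16} and \citet{CZ17}. The last of these gives a $70$-approximation for our class of valuations. We borrow from this line the split into a favorite item, a tail and a core. Our bound on the core follows \citet{CZ17} and uses the prices of \citet{FGL15}. The bounds on the favorite item in these papers rely on linear utility, and Theorem~\ref{thm:single} replaces them.

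\section{Preliminaries}

\paragraph{Auction instance.}
There are $n$ agents and $m$ indivisible items. The values $v_{ij}\in[0,h]$ are mutually independent. No approximation ratio depends on $h$. Agent $i$ has a downward-closed family $\cF_i$ of bundles that contains all singletons. Her value for a bundle $S$ is
\[
v_i(S)=\max\Big\{\sum\nolimits_{j\in S'}v_{ij}: S'\subseteq S,\ S'\in\cF_i\Big\}.
\]
A distribution is \emph{regular} if its revenue curve is concave in quantile space. In that case $p\,\Prb[v>p]$ is unimodal in $p$.

\paragraph{Utility functions.}
An agent who receives $S$ and pays $p$ has \emph{wealth} $w=v_i(S)-p$. She maximizes the expectation of $u_i(w)$, where $u_i$ is known to the seller. Every utility function $u$ is concave and non-decreasing, has $u(0)=0$, is continuous on $[0,\infty)$, and is positive on $(0,\infty)$. It may equal $-\infty$ at negative wealth.

\begin{definition}
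A utility function $u$ is \emph{prudent} if on $(0,\infty)$ it is differentiable and $u'$ is positive and convex.
\end{definition}

Non-increasing absolute risk aversion means that $u'$ is log-convex, so it implies prudence. Prudence places no condition on negative wealth, and so it permits loss aversion and limited liability.

\begin{definition}
For prudent $u$ and $y\ge0$, define the \emph{certainty equivalent} $\rho(y)\in[0,y/2]$ by $u(\rho(y))=u(y)/2$. The \emph{risk premium} is $\pi(y)=y/2-\rho(y)$. We write $\hp(y)=\pi(2y/3)$.
\end{definition}

Since $\rho'(y)=u'(y)/(2u'(\rho(y)))\in[0,1/2]$, we have the following.

\begin{fact}\label{fact:lip}
The functions $\pi$ and $\hp$ are non-decreasing, and $\hp(v)\le t/3+\hp((v-t)^+)$ for all $v,t\ge0$.
\end{fact}

\paragraph{Benchmarks.}
$\OPT$ is the supremum of the expected revenue over Bayesian incentive compatible (BIC) and interim individually rational (IR) mechanisms. Payments are integrable random variables of either sign. $\OPT^+$ is the same supremum when payments must be non-negative. $\LIN$ is $\OPT$ for linear utilities.

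By Jensen's inequality, IR implies that every type has non-negative expected wealth. So \emph{no type's expected payment exceeds her expected value}. We may also assume that agent $i$ only receives bundles in $\cF_i$. Indeed, replacing a bundle by its best feasible subset under her report leaves her truthful utility unchanged and makes no misreport more attractive. We write $x_{ij}(v_i)$ and $R_i(v_i)$ for the interim allocation probabilities and expected payment.

\paragraph{Simple mechanisms.}
In each of the following, the agents are visited in a fixed order and see which items are unsold. Ties are broken as the seller directs, possibly at random.
\begin{enumerate}
\item \textbf{Anonymous pricing} offers a single item at one price.
\item \textbf{Sequential posted pricing} lets agent $i$ buy at most one item $j$, at a price $p_{ij}$.
\item \textbf{A two-part tariff} has anonymous item prices. An agent may buy any unsold items after paying an entry fee, which depends on her identity and on the unsold set.
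\end{enumerate}
Their optimal revenues are $\AP$, $\SPP$ and $\TPT$. Agents choose among sure outcomes, so these mechanisms are dominant-strategy incentive compatible (DSIC) and ex post IR, and their revenues do not depend on the utility functions.

\section{A General Reduction Framework}

This section proves two statements about a single prudent agent. The seller can always collect a constant fraction of the agent's risk premium. Beyond the monopoly revenue, she can never collect more than a constant multiple of it.

\subsection{Extracting the Risk Premium}

A \emph{menu} is a finite set of bundles with prices that includes the empty bundle at price zero.

\begin{definition}
In the \emph{insured} version of a menu, the agent chooses an entry $(S,p)$ and a level $c\ge0$, and the seller tosses a fair coin. On heads the agent receives $S$ and pays $p+c$. On tails she receives no item and is paid $\rho(2c)$.
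\end{definition}

\begin{lemma}\label{lem:insure}
Let $(S,p)$ maximize the agent's surplus $v(S)-p$, and let $\sigma$ be this maximum. In the insured menu it is optimal to choose $(S,p)$ and $c=\sigma/3$. The agent's wealth is then non-negative on both sides of the coin, and her expected payment is $\frac12\big(p+\hp(\sigma)\big)$.
\end{lemma}

\begin{proof}
Choosing an entry with surplus $\sigma'\le\sigma$ and a level $c$ gives expected utility
\[
\tfrac12u(\sigma'-c)+\tfrac14u(2c)\le\tfrac34\Big(\tfrac23u(\sigma-c)+\tfrac13u(2c)\Big)\le\tfrac34\,u(2\sigma/3),
\]
by concavity. Equality holds for $\sigma'=\sigma$ and $c=\sigma/3$. Her wealth is then $2\sigma/3$ or $\rho(2\sigma/3)$. Her expected payment is $\frac12(p+c-\rho(2c))=\frac12(p+\pi(2c))$.
\end{proof}

We insure two mechanisms. In \emph{insured posted pricing}, each agent of a sequential posted pricing faces the insured version of her menu. The item she selects is withdrawn from sale however the coin lands. The optimal revenue of this format is $\ISPP$. In the \emph{insured second-price auction} for one item, the highest bidder faces the insured offer of the item at the second-highest bid. Its revenue is $\ISPA$. In both, an agent cannot influence her own menu, so both are DSIC and ex post IR.

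\begin{remark}
To earn this revenue, the seller needs only a lower bound on risk aversion. Suppose the menu is designed for $u$, but the agent's utility is an increasing concave transformation of $u$. Raising $c$ from below to $\sigma/3$ moves $u(\sigma-c)$ and $u(\rho(2c))$ toward each other, keeps their order, and does not lower their sum. So the agent weakly prefers $\sigma/3$ to every lower level. Higher levels only raise her payment, by Fact~\ref{fact:lip}.
\end{remark}

\subsection{Bounding the Gain from Risk Aversion}

Consider one agent, one item and a measurable set $T\subseteq(0,h]$ of values. A \emph{mechanism on $T$} assigns to each $v\in T$ a jointly distributed allocation $X_v\in\{0,1\}$ and payment $P_v\in\mathbb R$. Let $R(v)=\E[P_v]$ and $U(v)=\E[u(vX_v-P_v)]$. We require
\[
U(v)\ge0\qquad\text{and}\qquad U(v')\ge\E[u(v'X_v-P_v)]\qquad\text{for all }v,v'\in T.
\]
In particular, $R(v)\le v$.

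\begin{theorem}\label{thm:single}
For a prudent agent, any distribution of $v$, and any mechanism on $T$,
\[
\E[R(v)\ind{v\in T}]\le\sup_{p\in T}p\,\Prb[v\ge p]+100\,\E[\hp(v)\ind{v\in T}].
\]
\end{theorem}

The proof measures the agent's distance from linearity by
\[
g(v)=\frac{u(v)}{u'(v)}-v\ \ge0 .
\]
The tangent to $u$ at $v$ is the line $w\mapsto u'(v)(w+g(v))$. The next lemma, proved in Appendix~\ref{apx:premium}, compares $g$ with the risk premium.

\begin{lemma}\label{lem:premium}
If $u$ is prudent, then $2\pi(v)\le\min\{9g(v),v\}\le100\,\hp(v)$ for all $v>0$.
\end{lemma}

Define the \emph{normalized utility} $z(v)=U(v)/u(v)$. For a linear agent, $z$ lies in $[0,1]$, and incentive compatibility says that $z(v')-z(v)\ge R(v)(1/v-1/v')$. This inequality alone bounds the revenue by that of a posted price. We show that it holds for a prudent agent once $R(v)$ is replaced by the \emph{excess payment}
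\[
\xi(v)=R(v)-9g(v).
\]

\begin{lemma}\label{lem:potential}
Let $v\in T$ have $\xi(v)>0$. Then $0\le z(v)\le1-\xi(v)/v$, and every $v'\in T$ with $v'>v$ satisfies
\[
z(v')-z(v)\ge\xi(v)\Big(\frac1v-\frac1{v'}\Big).
\]
\end{lemma}

\begin{proof}
Write $s=u'(v)$, $g=g(v)$, $\gamma=g/v$, $R=R(v)$, $X=X_v$, $x=\E[X]$ and $W=vX-P_v$. Since $9g<R\le v$, we have $\gamma<1/9$. Let
\[
\psi(w)=w+g-u(w)/s\ \ge0
\]
be the scaled gap between $u$ and its tangent at $v$. We have $u(v)=s(v+g)$ and $U(v)=s(xv-R+g-\E[\psi(W)])$. Therefore
\begin{equation}\label{eq:xz}
(v+g)(x-z(v))=R+\E[\psi(W)]-(1-x)g .
\end{equation}
This gives $1-z(v)\ge(R-g)/(v+g)\ge(R-2g)/v\ge\xi(v)/v$. Also $z(v)\ge0$ by IR.

\emph{Consequences of prudence.} Let $-\mu(y)$ be the right derivative of $u'$ at $y>0$. Then $\mu$ is non-negative and non-increasing. Integrating $u'(y)\ge s+\mu(v)(v-y)$ over $(0,v)$ gives
\begin{equation}\label{eq:mu}
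\mu(v)/s\le2\gamma/v .
\end{equation}
Let $\Delta=v'-v$ and $H(y)=u(y+\Delta)-u(y)$. For $y>0$,
\begin{equation}\label{eq:H}
-u'(y)H'(y)\le u'(y)^2-u'(y+\Delta)^2=\int_y^{y+\Delta}2\mu(t)u'(t)\,dt\le2\mu(y)H(y).
\end{equation}
So $-(\ln H)'\le-2(\ln u')'$ almost everywhere. For $w>v$ this yields
\[
H(w)/H(v)\ge(u'(w)/s)^2\ge1-2\psi'(w).
\]
For $w\le v$, concavity gives $H(w)\ge H(v)$. Put $\delta(w)=2\psi'(w)$ for $w>v$, and $\delta(w)=0$ otherwise. Then, whenever $u(w)$ is finite,
\begin{equation}\label{eq:delta}
H(w)\ge H(v)(1-\delta(w)).
\end{equation}
On $[v,\infty)$ we have $0\le\psi''\le2\gamma/v$ almost everywhere, by \eqref{eq:mu}, and $\psi(v)=\psi'(v)=0$. Hence $\psi'(w)^2\le(4\gamma/v)\,\psi(w)$ there. By the AM--GM inequality, for all $w$,
\begin{equation}\label{eq:amgm}
(v+g)\,\delta(w)\le\psi(w)+4g(1+\gamma)^2 .
\end{equation}
Finally, concavity and \eqref{eq:H} give $s\Delta-H(v)\le-H'(v)\Delta\le2\mu(v)H(v)\Delta/s$. With \eqref{eq:mu}, this says $s/H(v)\le1/\Delta+4\gamma/v$. Thus
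\begin{equation}\label{eq:ratio}
\frac{u(v')}{H(v)}=1+\frac{s(v+g)}{H(v)}
\le\frac{v'}{\Delta}\Big(1+\gamma\,\frac{v}{v'}+4\gamma(1+\gamma)\frac{\Delta}{v'}\Big)
\le\frac{v'}{\Delta}(1+2\gamma)^2 .
\end{equation}

\emph{The deviation.} Type $v'$ can report $v$. By \eqref{eq:delta},
\[
U(v')\ge U(v)+\E[XH(W)]\ge U(v)+H(v)\big(x-\E[X\delta(W)]\big).
\]
Divide by $u(v')=u(v)+H(v)$, subtract $z(v)$, and apply \eqref{eq:xz} and \eqref{eq:amgm}:
\[
z(v')-z(v)\ge\frac{H(v)}{u(v')}\big(x-z(v)-\E[X\delta(W)]\big)
\ge\frac{H(v)}{u(v')}\cdot\frac{R-4g(1+\gamma)^2}{v(1+\gamma)} .
\]
The last numerator is positive, because $\gamma<1/9$ and $R>9g$. Let $K=(1+\gamma)(1+2\gamma)^2$. By \eqref{eq:ratio},
\[
z(v')-z(v)\ge\Big(\frac1v-\frac1{v'}\Big)\frac{R-4g(1+\gamma)^2}{K}.
\]
Since $K\le e^{5\gamma}$ and $R\le v$, we have $R/K\ge R-5g$. Since $K\ge(1+\gamma)^2$, the last fraction is at least $R-9g$.
\end{proof}

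Inequality \eqref{eq:amgm} is the economic content of the proof. Lotteries that reward a winner lower the rent of higher types by $\delta$, but the agent must be compensated by $\psi$ for bearing them. Under prudence the net gain is $O(g)$.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $\Omega$ be the union of the open rectangles $(0,1/v)\times(0,\xi(v))$ over all $v\in T$ with $\xi(v)>0$. Take finitely many of them, and delete those contained in others. The rest are indexed by values $v_1<\dots<v_N$ with increasing $\xi(v_k)$. By Lemma~\ref{lem:potential}, their union has area
\[
\sum_{k<N}\xi(v_k)\Big(\frac1{v_k}-\frac1{v_{k+1}}\Big)+\frac{\xi(v_N)}{v_N}\le z(v_N)-z(v_1)+1-z(v_N)\le1 .
\]
Every compact subset of $\Omega$ is covered by finitely many rectangles, so $\Omega$ has area at most $1$.

Let $r=\sup_{p\in T}p\,\Prb[v\ge p]$, and for $y>0$ let $T_y=\{v\in T:\xi(v)>y\}$. Then
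\[
\Prb[v\in T_y]\le\sup_{p\in T_y}\Prb[v\ge p]\le r\sup_{p\in T_y}1/p ,
\]
which is $r$ times the width of $\Omega$ at height $y$. Integrating over $y$ gives $\E[\xi(v)^+\ind{v\in T}]\le r$. Since $R(v)\le v$, we have $R(v)\le\xi(v)^++\min\{9g(v),v\}$. Lemma~\ref{lem:premium} completes the proof.
\end{proof}

The theorem fails without an assumption such as prudence.

\begin{example}[necessity of an assumption on utility; \citealp{FHL19}]
Let $u(w)=\min\{w,h\}$, so that there is no risk premium on $[0,h]$. Let $\Prb[v\ge p]=1/p$ for $p\in[1,h]$, so that every price earns at most $1$. Always allocate the item, and charge $v-h$ or $h$ with equal probability. This mechanism is incentive compatible and IR, and it earns $(1+\ln h)/2$.
\end{example}

\section{Multiple Items}

Let $\Prem=\E[\max_M\sum_{(i,j)\in M}\pi_i(v_{ij})]$, where $M$ ranges over matchings of agents to items.

\begin{theorem}\label{thm:main}
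For prudent agents with arbitrary independent values,
\[
\OPT\le8\,\TPT+2\,\SPP+215\,\ISPP .
\]
\end{theorem}

\begin{corollary}\label{cor:char}
Under the same assumptions, $\OPT=\Theta(\LIN+\Prem)$, with absolute constants.
\end{corollary}

We first choose thresholds that few values exceed. Let $\eta=1/30$. Let $(q,\tau)\ge0$ minimize the coercive convex function
\[
\eta\sum_jq_j+\eta\sum_i\tau_i+\sum_{i,j}\E[(v_{ij}-q_j-\tau_i)^+],
\]
and put $\theta_{ij}=q_j+\tau_i$. The optimality conditions give numbers $y_{ij}$, between $\Prb[v_{ij}>\theta_{ij}]$ and $\Prb[v_{ij}\ge\theta_{ij}]$, such that
\begin{equation}\label{eq:kkt}
\sum_iy_{ij}\le\eta,\ \text{with equality if }q_j>0;\qquad
\sum_jy_{ij}\le\eta,\ \text{with equality if }\tau_i>0 .
\end{equation}
Call item $j$ \emph{high} for agent $i$ if $v_{ij}>\theta_{ij}$. Let $r_{ij}=\sup_{p>\theta_{ij}}p\,\Prb[v_{ij}\ge p]$, and define
\[
A=\sum_{i,j}\theta_{ij}y_{ij},\qquad B=\sum_{i,j}r_{ij},\qquad C=\sum_{i,j}\E\big[\hp_i\big((v_{ij}-\theta_{ij})^+\big)\big].
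\]
By \eqref{eq:kkt}, $\sum_jq_j+\sum_i\tau_i=A/\eta=30A$.

Fix a BIC and IR mechanism. Its \emph{core} is the welfare it generates from items that are not high:
\[
\Core=\sum_{i,j}\E[x_{ij}(v_i)\,v_{ij}\ind{v_{ij}\le\theta_{ij}}].
\]
The next lemma is the only place in this section where its incentive constraints are used.

\begin{lemma}\label{lem:bench}
The revenue of the mechanism is at most $\Core+(1+\eta)B+\frac{100}{3}A+100\,C$.
\end{lemma}

\begin{proof}
If agent $i$ has a high item, let her \emph{favorite} be the high item of largest value, with ties broken by index. Define the net payment
\[
\tilde R_{ij}(v_i)=R_i(v_i)-\sum_{k\ne j}x_{ik}(v_i)v_{ik}.
\]
If she has no favorite, then $R_i(v_i)\le\sum_kx_{ik}(v_i)v_{ik}$ by IR. Hence the revenue is at most
\begin{equation}\label{eq:split}
\Core+\sum_{i,j}\E[\tilde R_{ij}(v_i)\ind{j\text{ is $i$'s favorite}}]
+\sum_{i,j}\E[v_{ij}\ind{j\text{ is high for $i$, not her favorite}}].
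\end{equation}

For the first sum, fix $i$, $j$ and the values $v_{ik}$ for $k\ne j$. Let $T\subseteq(\theta_{ij},h]$ be the set of possible values $v_{ij}$ that make $j$ the favorite. For a report in $T$, let $(S,P)$ be the agent's random bundle and payment. Set
\[
X=\ind{j\in S},\qquad \tilde P=P-\sum_{k\in S\setminus\{j\}}v_{ik}.
\]
Because $S\in\cF_i$, an agent whose true value for $j$ is $v'$ has wealth exactly $v'X-\tilde P$ under this report. So $(X,\tilde P)$ is a mechanism on $T$, with expected payment $\tilde R_{ij}$. The distribution of $v_{ij}$ is not affected by the conditioning. Theorem~\ref{thm:single} and Fact~\ref{fact:lip} now bound the first sum by
\[
B+100\sum_{i,j}\E[\hp_i(v_{ij})\ind{v_{ij}>\theta_{ij}}]\le B+\tfrac{100}3A+100\,C .
\]

In the second sum, a term is non-zero only if some other high item $k$ has $v_{ik}\ge v_{ij}$. For every $t\ge0$ we have $t\,\Prb[v_{ik}>\theta_{ik},\,v_{ik}\ge t]\le r_{ik}$. By independence and a union bound, the $(i,j)$ term is at most $y_{ij}\sum_kr_{ik}$. By \eqref{eq:kkt}, the second sum is at most $\eta B$.
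\end{proof}

The core involves only values and feasibility, so risk-neutral techniques bound it. The proof is in Appendix~\ref{apx:core}.

\begin{lemma}\label{lem:core}
$\Core\le8\,\TPT+60A$.
\end{lemma}

\begin{lemma}\label{lem:pricing}
Let $\kappa=(1-\eta)^2$. Then $\SPP\ge\kappa\max\{A,B\}$, $\ISPP\ge\kappa(A+C)/2$, and $\Prem\ge\kappa C$.
\end{lemma}

\begin{proof}
Post the prices $\theta_{ij}$. Call the pair $(i,j)$ \emph{active} if $v_{ij}>\theta_{ij}$, or if $v_{ij}=\theta_{ij}$ and an independent coin says so. Choose the coin so that the pair is active with probability $y_{ij}$. Break ties so that each agent selects an unsold active item of largest surplus, and selects nothing if there is none.

Call $(i,j)$ \emph{isolated} if no other pair involving agent $i$ or item $j$ is active. By \eqref{eq:kkt} this has probability at least $\kappa$, independently of $v_{ij}$ and its coin. If $(i,j)$ is active and isolated, then agent $i$ selects item $j$. So the revenue is at least $\kappa A$.

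In the insured version, Lemma~\ref{lem:insure} shows that she then pays $\frac12(\theta_{ij}+\hp_i(v_{ij}-\theta_{ij}))$ in expectation. In all other cases her expected payment is non-negative. So the revenue is at least $\kappa(A+C)/2$.

The active isolated pairs form a matching, and $\pi_i(v_{ij})\ge\hp_i((v_{ij}-\theta_{ij})^+)$. This gives $\Prem\ge\kappa C$.

Finally, post prices $p_{ij}>\theta_{ij}$ that nearly attain $r_{ij}$, and call $(i,j)$ active if $v_{ij}\ge p_{ij}$. This has probability at most $y_{ij}$, so the same argument gives $\SPP\ge\kappa B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $60+100/3<100$, Lemmas~\ref{lem:bench} and~\ref{lem:core} give
\begin{equation}\label{eq:master}
\OPT\le8\,\TPT+(1+\eta)B+100(A+C).
\end{equation}
Apply Lemma~\ref{lem:pricing}, noting that $(1+\eta)/\kappa<2$ and $200/\kappa<215$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
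By \eqref{eq:master} and Lemma~\ref{lem:pricing},
\[
\OPT\le8\,\TPT+110\,\SPP+108\,\Prem\le118\,\LIN+108\,\Prem .
\]
For linear utilities $\Prem=0$, so the first inequality gives $\LIN\le8\,\TPT+110\,\SPP$. Both mechanisms earn the same revenue from risk-averse agents, so $\LIN\le118\,\OPT$.

By Lemma~\ref{lem:premium} and Fact~\ref{fact:lip},
\[
\pi_i(v_{ij})\le50\Big(\frac{q_j+\tau_i}{3}+\hp_i\big((v_{ij}-\theta_{ij})^+\big)\Big).
\]
Summing over a matching gives $\Prem\le50(10A+C)$. By Lemma~\ref{lem:pricing} this is $O(\ISPP)$, and $\ISPP\le\OPT$.
\end{proof}

\section{A Single Item}\label{sec:one}

With one item, $\LIN$ is the revenue of Myerson's auction. Here the risk premium can be collected with no knowledge of the distributions.

\begin{theorem}\label{thm:one}
For one item and prudent agents with arbitrary independent values,
\[
\OPT\le2\,\AP+\LIN+200\,\ISPA .
\]
\end{theorem}

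For regular distributions, $\LIN\le3\,\AP$ \citep{AHNPY18}. For $n\ge2$ identical regular distributions, the second-price auction earns at least $\LIN/2$ \citep{BK96}. By Lemma~\ref{lem:insure}, insuring it keeps at least half of its revenue, so $\AP\le\LIN\le4\,\ISPA$ in that case. Together with Corollary~\ref{cor:char}, these facts give the following.

\begin{corollary}
For one item and prudent agents with regular values,
\[
\OPT\le5\,\AP+200\,\ISPA\qquad\text{and}\qquad\OPT=\Theta\big(\AP+\E[\max\nolimits_i\pi_i(v_i)]\big).
\]
If moreover $n\ge2$ and the values are identically distributed, then $\OPT\le212\,\ISPA$. The utility functions may differ across agents.
\end{corollary}

Let $\beta_i=\max_{k\ne i}v_k$, with $\beta_1=0$ if $n=1$. Let $r_i(\beta)=\sup_{p>\beta}p\,\Prb[v_i\ge p]$ and $L=\sum_i\E[r_i(\beta_i)]$. Offering each agent $i$ a price above $\beta_i$ is feasible, since at most one agent accepts. This is the lookahead auction of \citet{Ron01}, and it earns revenue arbitrarily close to $L$. Hence $L\le\LIN$. The next lemma holds for all utility functions.

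\begin{lemma}\label{lem:low}
The revenue of a BIC and IR mechanism is at most $2\,\AP+\sum_i\E[R_i(v_i)\ind{v_i>\beta_i}]$.
\end{lemma}

\begin{proof}
Let $Y=\max_iv_i$, and let $Y'$ be an independent copy of $Y$. Each $\beta_i$ is independent of $v_i$ and stochastically dominated by $Y'$. Using $R_i(v_i)\le x_i(v_i)v_i$ and then feasibility,
\[
\sum_i\E[R_i(v_i)\ind{v_i\le\beta_i}]\le\sum_i\E[x_i(v_i)\min\{v_i,Y'\}]\le\E[\min\{Y,Y'\}].
\]
The last term is $\int_0^\infty\Prb[Y>t]^2\,dt\le\int_0^\infty\min\{1,\AP/t\}^2\,dt=2\,\AP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Condition on $\beta_i$, and apply Theorem~\ref{thm:single} to the interim mechanism of agent $i$ on her values above $\beta_i$. With Fact~\ref{fact:lip}, the sum in Lemma~\ref{lem:low} is at most
\[
L+100\sum_i\E\big[\big(\beta_i/3+\hp_i(v_i-\beta_i)\big)\ind{v_i>\beta_i}\big].
\]
By Lemma~\ref{lem:insure}, this is at most $\LIN+200\,\ISPA$.
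\end{proof}

\begin{example}[necessity of insurance]
Let $u(w)=\sqrt w$ for $w\ge0$, and $u(w)=-\infty$ otherwise. Then $\hp(\sigma)=\sigma/6$. On every profile of values, the insured second-price auction earns at least $1/12$ of the highest value in expectation. For one agent with $\Prb[v\ge p]=1/p$ on $[1,h]$, this is $(1+\ln h)/12$, while $\AP=\LIN=1$.
\end{example}

\section{Mechanisms without Subsidies}

In this section there is one item and payments must be non-negative. We do not assume prudence.

\begin{definition}
In a \emph{hidden-reserve auction}, the highest bidder $i$ learns the second-highest bid $\beta$. The seller draws a secret reserve from a public distribution on $[\beta,\infty)$, which may depend on $i$ and $\beta$. The bidder makes an offer, and buys at that offer if it is at least the reserve. The optimal revenue of this format is $\HR$.
\end{definition}

If the reserve has distribution function $G$, the bidder chooses her offer $b$ to maximize $G(b)\,u(v-b)$. We break ties toward the largest offer. Her bid determines only whether she may make an offer, and that right is worthless unless $v>\beta$. So the auction is DSIC and ex post IR, and losers pay nothing.

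\begin{theorem}\label{thm:hidden}
For one item, regular values and arbitrary concave utility functions, $\OPT^+\le76\,\HR$.
\end{theorem}

Fix an agent, a number $\beta>0$, and a mechanism on her values above $\beta$ with non-negative payments. Let $t_k=2^k\beta$. Let $\lambda(t)=u'(t)/u(t)$, where $u'$ now denotes the right derivative; this function is non-increasing. The first lemma shows that payments can grow only where $\lambda$ is small. The second converts such growth into a hidden reserve.

\begin{lemma}\label{lem:growth}
There is an eventually constant sequence $0=M_0\le M_1\le\cdots$ with $M_k\le2t_k$, such that $R(v)\le M_k$ for all $v\in(\beta,t_k]$, and
\[
\sum_{k\ge1}(M_k-M_{k-1})\,\lambda(t_k)\le6 .
\]
\end{lemma}

\begin{proof}
Split the payment of type $v$ into $P^1=X_v\min\{P_v,v\}$ and $P^2=P_v-P^1$. Let $R^1(v)$ and $R^2(v)$ be their expectations. Put $\Lambda=u'(\beta)$, $\lambda^1=\lambda$ and $\lambda^2=\Lambda/u$. Then $\lambda^2$ is non-increasing and at least $\lambda$ on $[\beta,\infty)$. Also $u(-w)\le-\Lambda w$ for $w\ge0$.

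For $v'\ge2v$, concavity gives
\begin{align*}
u(vX_v-P_v)&=X_v\,u(v-P^1)+u(-P^2), & u(v-P^1)/u(v)&\le1-P^1\lambda(v),\\
u(v'X_v-P_v)&\ge X_v\,u(v'-P^1)+u(-P^2), & u(v'-P^1)/u(v')&\ge1-P^1\lambda(v'-v).
\end{align*}
Let $z=U/u\ge0$ as before. Taking expectations and using incentive compatibility,
\begin{align*}
z(v')-z(v)&\ge R^1(v)\big(\lambda^1(v)-\lambda^1(v'-v)\big)+R^2(v)\big(\lambda^2(v)-\lambda^2(v')\big),\\
1-z(v)&\ge R^1(v)\lambda^1(v)+R^2(v)\lambda^2(v).
\end{align*}
All terms on the right are non-negative. So for each $\ell\in\{1,2\}$,
\begin{equation}\label{eq:far}
z(v')-z(v)\ge R^\ell(v)\big(\lambda^\ell(v)-\lambda^\ell(v'-v)\big)\qquad\text{and}\qquad1-z(v)\ge R^\ell(v)\lambda^\ell(v).
\end{equation}

Fix $\ell$. Let $M^\ell_k\le t_k$ be the supremum of $R^\ell$ over the types in $(\beta,t_k]$, or zero if there are none. Let $k_1<\dots<k_J$ be the indices at which this sequence strictly increases. Pick types $w_j\in(t_{k_j-1},t_{k_j}]$ with $R^\ell(w_j)$ arbitrarily close to $M^\ell_{k_j}$. Whenever $j+3\le J$, we have
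\[
w_{j+3}-w_j\ge2t_{k_{j+1}}-t_{k_j}\ge t_{k_{j+1}}\ge w_j .
\]
Use the conventions $z(w_j)=1$ for $j>J$ and $\lambda^\ell(t_{k_{J+1}})=0$. Then \eqref{eq:far} gives, for all $j\le J$,
\[
z(w_{j+3})-z(w_j)\ge R^\ell(w_j)\big(\lambda^\ell(t_{k_j})-\lambda^\ell(t_{k_{j+1}})\big).
\]
The left sides sum to at most $3$. Summation by parts on the right gives $\sum_k(M^\ell_k-M^\ell_{k-1})\lambda^\ell(t_k)\le3$. Now take $M_k=M_k^1+M_k^2$.
\end{proof}

\begin{lemma}\label{lem:offer}
Suppose the agent's value is regular, and let $r(\beta)=\sup_{p>\beta}p\,\Prb[v\ge p]$. There is a hidden reserve on $[\beta,\infty)$ whose expected revenue $N$ from the types above $\beta$ satisfies
\[
\E[R(v)\ind{v>\beta}]\le66\,N+8\,r(\beta).
\]
\end{lemma}

\begin{proof}
Let $d_k=M_k-M_{k-1}$ and $b_k=\beta+M_k/6$. Define $G$ as follows. It is zero below $\beta$, and one from $\max_kb_k$ onward. In between, $\ln G$ is continuous with slope $\lambda(t_k)$ on $[b_{k-1},b_k]$. By Lemma~\ref{lem:growth}, $G(\beta)\ge1/e$.

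Let $k\ge1$ and $v>t_{k+1}$. For $b\le b_k$ we have $v-b>2t_k-t_k/2-t_k/3>t_k$. So on $[\beta,b_k]$, the function $\ln u(v-b)$ falls at rate at most $\lambda(t_k)$, while $\ln G(b)$ rises at rate at least $\lambda(t_k)$. The agent therefore offers at least $b_k\ge M_k/6$, and her offer is accepted with probability at least $1/e$. Hence
\[
N\ge\frac1{6e}\sum_{k\ge1}d_k\,\Prb[v>t_{k+1}],\qquad\text{while}\qquad
\E[R(v)\ind{v>\beta}]\le\sum_{k\ge1}d_k\,\Prb[v>t_{k-1}].
\]

Let $a_k=t_k\Prb[v>t_k]\le r(\beta)$. Then $\Prb[v>t_{k-1}]=4\,\Prb[v>t_{k+1}]+(a_{k-1}-a_{k+1})/t_{k-1}$. Since $d_k\le4t_{k-1}$,
\[
\E[R(v)\ind{v>\beta}]\le24e\,N+4\sum_{k\ge1}(a_{k-1}-a_{k+1})^+ .
\]
By regularity the sequence $a_k$ is unimodal. So the even terms and the odd terms of the last sum each add up to at most $r(\beta)$. Finally, $24e<66$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}]
Apply Lemma~\ref{lem:offer} to each agent $i$, conditionally on $\beta_i$. If $\beta_i=0$, use an arbitrarily small positive $\beta$, which loses at most $\beta$. The resulting reserves form one hidden-reserve auction. By Lemma~\ref{lem:low},
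\[
\OPT^+\le2\,\AP+8L+66\,\HR .
\]
The deterministic reserve $\max\{p,\beta\}$ earns at least as much as the anonymous price $p$, so $\AP\le\HR$. The lookahead auction is also a hidden-reserve auction, so $L\le\HR$.
\end{proof}

Neither pricing nor a first-price auction with a public reserve can replace the hidden reserve.

\begin{example}[failure of the first-price auction under CARA]\label{ex:fpa}
Let $u(w)=(1-e^{-aw})/a$ with $a\to0$, and let $h=\ln(1/a)/(2a)$. Two agents draw values from the regular distribution $F(v)=(1-1/v)/(1-1/h)$ on $[1,h]$. Since $1-F(v)\le1/v$, posted prices earn at most $2$.

Consider the first-price auction with a reserve $r\in[1,h]$; the case $r=1$ is the auction with no reserve. Let $Y\sim F$. In the symmetric equilibrium, the first-order condition is $(Fe^{ab})'=F'e^{av}$ with $b(r)=r$. So a type $v\ge r$ bids
\[
b(v)=r+\tfrac1a\ln\E\big[e^{a(Y-r)^+}\mid Y\le v\big]\le r+\E\big[Y+ae^{ah}Y^2\mid Y\le v\big].
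\]
The revenue is therefore at most
\[
2r(1-F(r))+2\,\E\big[(Y+ae^{ah}Y^2)(1-F(Y))\big]\le4+2\sqrt a\;\E[Y]=4+o(1).
\]

Now ignore one agent, and give the other the hidden reserve $G(b)=u(b)/u(h)$ on $[0,h]$. She maximizes $u(b)\,u(v-b)$, so she offers $v/2$. For $v\ge2/a$ this offer is accepted with probability at least $1-1/e$. The revenue is $\Omega(\ln(ah/2))=\Omega(\ln\ln(1/a))$, which is unbounded. This mechanism charges only the winner, and never more than her value, so it belongs to the benchmark class of \citet{FHH13}.
\end{example}

\section{Conclusions}

Up to a constant factor, prudent risk aversion adds one term to the optimal revenue, the risk premium. A coin toss with insurance collects it, and the rest is collected by the mechanisms of the risk-neutral theory. For one item and regular values, a hidden reserve takes the place of insurance when subsidies are forbidden.

Three questions remain open. The first is to find the tight constant in Theorem~\ref{thm:single}, which drives our ratios for prudent agents. The second is whether simple mechanisms approximate $\OPT^+$ with many items, where the other items can serve as subsidies in kind. The third is to handle risk attitudes that are private and vary widely.

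\appendix

\section{Omitted Proof of Lemma~\ref{lem:premium}}\label{apx:premium}

\begin{proof}
Rescale money and utility so that $v=1$ and $u'(1)=1$, and write $g=g(1)$. The tangent at $1$ gives $(1+g)/2=u(\rho(1))\le\rho(1)+g$. Hence $2\pi(1)\le g$. Also $2\pi(1)\le1$, which proves the first inequality.

For the second, let $f=u'-1$ on $(0,1]$. Then $u(y)=y+\int_0^yf$ and $g=\int_0^1f$. The function $f$ is non-negative and convex with $f(1)=0$, so $k(y)=f(y)/(1-y)$ is non-increasing. Put $\varepsilon=\min\{9g,1\}/100$ and $w=1/3-\varepsilon\ge0.323$. Since $2\varepsilon\le0.18\,g$,
\[
2u(w)-u(2/3)=-2\varepsilon+\int_0^wf-\int_w^{2/3}f\ \ge\ \int_0^1\chi(y)(1-y)k(y)\,dy,
\]
where $\chi$ equals $0.82$ on $(0,w]$, $-1.18$ on $(w,2/3]$, and $-0.18$ on $(2/3,1)$. The function $\chi$ changes sign once, at $w$, from positive to negative. So the last integral is at least
\[
k(w)\int_0^1\chi(y)(1-y)\,dy=k(w)\Big(2w-w^2-\tfrac49-0.09\Big)\ge0,
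\]
because $2w-w^2>0.54$. Thus $\rho(2/3)\le w$, which means $\hp(1)\ge\varepsilon$.
\end{proof}

\section{Omitted Proof of Lemma~\ref{lem:core}}\label{apx:core}

\begin{proof}
Define the truncated values $\tilde v_{ij}=\min\{(v_{ij}-q_j)^+,\tau_i\}$, and let $Q_j=\frac12\sum_i\E[x_{ij}(v_i)\tilde v_{ij}]$. If $v_{ij}\le\theta_{ij}$, then $v_{ij}\le q_j+\tilde v_{ij}$. Each item is allocated with probability at most one, so
\begin{equation}\label{eq:coreQ}
\Core\le\sum_jq_j+2\sum_jQ_j .
\end{equation}

Price item $j$ at $q_j+Q_j$. Let $a_{ij}=(\tilde v_{ij}-Q_j)^+\in[0,\tau_i]$. When the unsold set is $S$, the surplus of agent $i$ at these prices is at least
\[
Z_i(S)=\max\Big\{\sum\nolimits_{j\in S'}a_{ij}:S'\subseteq S,\ S'\in\cF_i\Big\}.
\]
Let her entry fee $\phi_i(S)$ be a median of $Z_i(S)$. She pays it with probability at least $1/2$.

Fix $i$ and $S$, and write $Z=Z_i(S)$. Let $Z^{(j)}$ be the value of $Z$ when $a_{ij}$ is replaced by $0$. Then $0\le Z-Z^{(j)}\le a_{ij}$, and this difference vanishes unless $j$ lies in a fixed maximizing set. Hence $\sum_j(Z-Z^{(j)})^2\le\tau_iZ$. The Efron--Stein inequality \citep{BLM13} states that $\mathrm{Var}(Z)\le\sum_j\E[(Z-Z^{(j)})^2]$, so $\mathrm{Var}(Z)\le\tau_i\E[Z]$. A median is within one standard deviation of the mean. Therefore
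\[
\E[Z]\le\phi_i(S)+\sqrt{\tau_i\E[Z]}\le\phi_i(S)+\tfrac12\tau_i+\tfrac12\E[Z],
\]
that is, $\E[Z]\le2\phi_i(S)+\tau_i$.

Let $S_i$ be the unsold set when agent $i$ arrives. It is independent of $v_i$. If $\Phi$ is the expected total of the fees paid, we have shown that
\begin{equation}\label{eq:fees}
\sum_i\E[Z_i(S_i)]\le4\Phi+\sum_i\tau_i .
\end{equation}

The vector $x_i(v_i)$ lists the marginals of a distribution over $\cF_i$, and $\cF_i$ is downward-closed. So $Z_i(S_i)\ge\sum_{j\in S_i}x_{ij}(v_i)a_{ij}$. Let $s_j$ be the probability that the tariff sells item $j$. Then $\Prb[j\in S_i]\ge1-s_j$, and by independence
\[
\sum_i\E[Z_i(S_i)]\ge\sum_j(1-s_j)\sum_i\E[x_{ij}(v_i)a_{ij}]\ge\sum_j(1-s_j)(2Q_j-Q_j).
\]
The item prices earn at least $\sum_js_jQ_j$. Adding this to the last display and using \eqref{eq:fees},
\[
\sum_jQ_j\le\sum_js_jQ_j+4\Phi+\sum_i\tau_i\le4\,\TPT+\sum_i\tau_i .
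\]
By \eqref{eq:coreQ}, $\Core\le8\,\TPT+2\big(\sum_jq_j+\sum_i\tau_i\big)=8\,\TPT+60A$.
\end{proof}

\end{document}
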